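\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Gpd}{\mathcal S}
\newcommand{\UF}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Fin}{\mathbf{Fin}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Sp}{\mathbf{Sp}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator*{\colim}{colim}

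\title[Dualisable categories of sheaves]{Dualisable categories of sheaves \\ and limits of ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18F20, 18N60, 18D15, 54A20, 54B40}

\begin{document}

\begin{abstract}
The $\infty$-category of sheaves of spectra on a stably locally compact space is dualisable, but stable local compactness is not necessary for this. We obtain an exact criterion by viewing a space as a generalised multicategory, whose multimorphisms express the convergence of ultrafilters. A locally finite-dimensional space has a dualisable $\infty$-category of sheaves if and only if the sets of limits of its ultrafilters are locally acyclic, uniformly in the ultrafilter. The condition is necessary for every space. For each finite $n$, and with no assumption on dimension, we characterise in the same way the spaces whose $n$-truncated sheaves form a compactly assembled $\infty$-category. We deduce that dualisability depends on the coefficients and does not imply exponentiability of the $\infty$-topos of sheaves. Finally, we show that it can fail for the Alexandrov space of a countable poset.
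\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Efimov's extension of algebraic $K$-theory to dualisable stable $\infty$-categories \cite{Efi} has made it important to know which of the large categories arising in geometry are dualisable. The basic example is the $\infty$-category $\Sh(X;\Sp)$ of sheaves of spectra on a locally compact Hausdorff space $X$. Separation is not essential here, since it suffices for $X$ to be stably locally compact \cite{Efi,Leh}. This is still only a sufficient condition, and Lehner \cite[\S1.1]{Leh} presents it as a partial answer to the question of identifying the largest convenient class of spaces for which $\Sh(X;\Sp)$ is dualisable.

The question has an older, unstable form. Johnstone and Joyal \cite[\S5]{JJ} found that local compactness of $X$ does not make its topos of sheaves of sets exponentiable, and characterised the spaces for which that topos is exponentiable as the \emph{metastably locally compact} ones. Anel and Lejay \cite{AL} and Lurie \cite{SAG} proved that an $\infty$-topos is exponentiable exactly when it is compactly assembled, and Anel and Lejay deduced that its stabilisation is then dualisable. These results describe the relevant $\infty$-categories. They do not tell us what to look for in the space. Our purpose is to find that property.

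\subsection*{Spaces as multicategories}

We follow a method from a different subject. Virtual double categories are a kind of generalised multicategory, and Arkor \cite{Ark} analyses their exponentiability in two steps. First, representable virtual double categories are exponentiable, and every virtual double category embeds in a free representable one. Second, every object is a finite limit of powers of one test object, so that exponentiability need only be checked against that object. He conjectures that the resulting condition is \emph{malleability}, the existence of essentially unique decompositions of cells. This was proved by Carlson and Thompson \cite{CT}.

By a theorem of Barr \cite{Bar}, a topological space is also a generalised multicategory: there is a multimorphism from an ultrafilter $\nu$ to a point $x$ when $\nu$ converges to $x$. The free representable object on $X$ is its space $\UF X$ of ultrafilters, and sheaves on $\UF X$ form a compactly generated $\infty$-category. We take the skyscraper sheaves on $\UF X$ as test objects. The skyscraper at $\nu$ restricts on $X$ to a constant sheaf on the closed subspace $\Lim(\nu)$ of limits of $\nu$. The test therefore becomes a condition on these \emph{limit sets}, which play the part of spaces of decompositions, and we retain the name \emph{malleability} for it. For spectra, the outcome is as follows.

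\begin{theorem*}[Theorem~\ref{main}]
Let $X$ be a locally finite-dimensional space. Then $\Sh(X;\Sp)$ is dualisable if and only if, for every point $x$, open set $U \ni x$, and $k \geq 0$, there is an open set $V$ with $x \in V \subseteq U$ such that, for every ultrafilter $\nu$ containing $V$,
\begin{enumerate}
\item $\Lim(\nu) \cap U$ is nonempty;
\item $\widetilde H^k(\Lim(\nu) \cap U; A) \to \widetilde H^k(\Lim(\nu) \cap V; A)$ is zero for every abelian group $A$.
\end{enumerate}
\end{theorem*}

No separation, sobriety, or countability assumption is made. There are corresponding statements for sheaves of modules and for the exponentiability of the $\infty$-topos $\Sh(X)$. They rest on a theorem valid for \emph{all} spaces, which characterises when $n$-truncated sheaves, or coconnective sheaves of modules, form a compactly assembled $\infty$-category (Theorem~\ref{truncated}). For $n = 0$ this describes metastable local compactness in terms of convergence. For $n > 0$ it solves the problem of Johnstone and Joyal at each finite level.

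\subsection*{Dualisability and exponentiability}

The criterion is easy to apply, because every compact metrisable space occurs as a limit set in a simple way. We obtain compact, second countable $T_1$ spaces with each of the following properties (Theorem~\ref{separation}).
\begin{enumerate}
\item $\Sh(X;\Sp)$ is dualisable but $\Sh(X)$ is not exponentiable. Thus the converse of the theorem of Anel and Lejay fails for spaces.
\item The sheaves on $X$ form a dualisable $\infty$-category over every field, but not over $\Z$.
\item The $n$-truncated sheaves form a compactly assembled $\infty$-category, but the $(n+1)$-truncated sheaves do not.
\end{enumerate}
In finite dimensions, the only difference between dualisability and exponentiability is a condition on torsors over limit sets (Corollary~\ref{hurewicz}). The criterion also applies to familiar spaces that are not even locally stably locally compact, such as the unitary dual of the Heisenberg group (Example~\ref{heisenberg}).

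\subsection*{The role of dimension}

Malleability is necessary for dualisability on every space. We prove it sufficient in three situations: when $X$ is locally finite-dimensional; when the coefficients are an ordinary ring and the limit sets have locally bounded cohomology; and when the limit sets locally carry no nontrivial torsors. The last two allow $X$ to be infinite-dimensional, and the third includes all stably locally compact spaces. We do not characterise dualisability for the remaining spaces. Some hypothesis is unavoidable: we exhibit a countable poset whose Alexandrov space is malleable in the strongest sense, and whose sheaves are not dualisable over any ring (Theorem~\ref{alexandrov}).

\subsection{Outline of paper}

Section~\ref{background} fixes conventions and introduces the ultrafilter space. In Section~\ref{skyscrapers} we reduce the problem, for truncated coefficients, to skyscraper sheaves. In Section~\ref{malleable} we translate the result into a condition on limit sets. Section~\ref{unbounded} removes the truncation and proves the main theorem. Section~\ref{examples} contains the examples.

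\subsection{Related work}

The exponentiable objects in the category of spaces were identified by Day and Kelly \cite{DK}, and described by the interpolation of ultrafilter convergence by Pisani \cite{Pis}; see also \cite{CHT}. Their condition amounts to clause (1) of the theorem above. Clause (2) resembles the equi-$LC^n$ condition on families of closed sets in Michael's selection theory \cite{Mic}. The ultrafilter space is studied by Salbany \cite{Sal}, and convergence has recently been extended from spaces to toposes in \cite{Saa,Ham,GMT}. The reduction to a test object in \cite{Ark} follows Townsend's argument for locales \cite{Tow}. Our version of it uses a variant of Godement's resolution \cite{God}, in which stalks are replaced by their ultrapowers.

\section{Sheaves and compactly assembled $\infty$-categories}
\label{background}

We write $\Gpd$ for the $\infty$-category of $\infty$-groupoids. A \emph{coefficient ring} is a connective $\mathbb E_\infty$-ring $R$ with $\pi_0 R \neq 0$, such as the sphere spectrum. It is \emph{discrete} if it is an ordinary commutative ring. We write $\Gpd_{\leq n}$ and $\Mod_{R,\leq n}$ for the subcategories of \emph{$n$-truncated} objects, whose homotopy vanishes above degree $n$. As in \cite{HTT}, \emph{$n$-connective} means $(n-1)$-connected, and a map is $n$-truncated or $n$-connective when its fibres are.

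\subsection{Compactly assembled $\infty$-categories}

A presentable $\infty$-category is \emph{compactly assembled} if it is a retract, by colimit-preserving functors, of a compactly generated one.

\begin{theorem}[{\cite[Theorems 2.2.15 and 2.9.2]{KNP}, \cite{AL}, \cite[Theorem 21.1.6.12]{SAG}}]
\label{assembled}
Let $\E$ be a presentable $\infty$-category.
\begin{enumerate}
\item $\E$ is compactly assembled if and only if filtered colimits in $\E$ are left exact and, for every family of filtered diagrams $(F_{s,i})_{i \in I_s}$, the following map is invertible.
\begin{equation}
\label{ab6}
\colim_{(i_s) \in \prod_s I_s} \prod_s F_{s,i_s} \longrightarrow \prod_s \colim_{i \in I_s} F_{s,i}
\end{equation}
\item If $\E$ is stable, it is dualisable if and only if it is compactly assembled.
\item If $\E$ is an $\infty$-topos, it is exponentiable if and only if it is compactly assembled.
\end{enumerate}
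\end{theorem}

\subsection{Sheaves}

Let $X$ be a topological space and let $\C$ be compactly generated. We denote by $\Sh(X;\C)$ the $\infty$-category of $\C$-valued sheaves, which are not assumed hypercomplete. We abbreviate $\Sh(X;\Gpd)$ to $\Sh(X)$, and $\Sh(X;\Mod_R) \simeq \Sh(X) \otimes \Mod_R$ to $\Sh(X;R)$. We write $\Gamma(X;M)$ for the global sections of the constant sheaf on $M$.

A presheaf $F$ is \emph{finitary} if $F(\emptyset)$ is terminal and $F(U \cup V) \simeq F(U) \times_{F(U \cap V)} F(V)$ for all open sets $U$ and $V$. We use the following standard facts.
\begin{itemize}
\item A presheaf is a sheaf if and only if it is finitary and sends directed unions to limits.
\item Sheafification is left exact, preserves stalks, and commutes with $\Map(c,-)$ for each compact object $c \in \C$. (Identify $\C$-valued presheaves with left exact functors from $(\C^\omega)^{\mathrm{op}}$ to $\Gpd$-valued presheaves.) In particular, it preserves $n$-truncated presheaves of $\infty$-groupoids or of modules.
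\item Stalks detect equivalences between $n$-truncated objects of $\Sh(X)$. They detect all equivalences if and only if $\Sh(X)$ is hypercomplete.
\end{itemize}

\subsection{The ultrafilter space}

An ultrafilter $\nu$ on the set $X$ \emph{converges} to $x$ if it contains every open neighbourhood of $x$. The limits of $\nu$ form a closed subspace $\Lim(\nu)$, whose complement is the union of the open sets not in $\nu$. For $U$ open we put
\[\Lim(\nu,U) := \Lim(\nu) \cap U,\]
which is empty unless $U \in \nu$.

The \emph{ultrafilter space} $\UF X$ is the set of ultrafilters on $X$, with basic open sets $\{\nu \mid U \in \nu\}$ for $U$ open in $X$. These sets are quasi-compact, and form a lattice isomorphic to the lattice of open sets of $X$. Restriction to this basis therefore identifies $\Sh(\UF X;\C)$ with the $\infty$-category $\Fin(X;\C)$ of finitary presheaves on $X$ \cite[Proposition 1.1.4.4]{SAG}. The stalk of $F$ at $\nu$ is $F_\nu = \colim_{U \in \nu} F(U)$.

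Limits and filtered colimits in $\Fin(X;\C)$ are computed pointwise, so that $\Fin(X;\C)$ is compactly generated. Sheafification gives a left exact localisation
\[L \colon \Fin(X;\C) \to \Sh(X;\C),\]
which is restriction along the embedding $X \to \UF X$.

\begin{lemma}
\label{via-L}
$\Sh(X;\C)$ is compactly assembled if and only if $L$ preserves the product of every family of pointwise filtered colimits of sheaves.
\end{lemma}

\begin{proof}
Filtered colimits of sheaves are left exact because $L$ is. Let $P_s$ be the pointwise colimit of a filtered diagram of sheaves $F_{s,i}$. Since \eqref{ab6} is invertible in $\C$, the product $\prod_s P_s$ is the pointwise colimit of the sheaves $\prod_s F_{s,i_s}$. Hence $L\prod_s P_s \to \prod_s LP_s$ is the map \eqref{ab6} in $\Sh(X;\C)$.
\end{proof}

\begin{lemma}
\label{permanence}
Let $\E$ be $\Gpd$ or $\Mod_R$.
\begin{enumerate}
\item If $\Sh(X;\E)$ is compactly assembled, then so is each $\Sh(X;\E_{\leq n})$.
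\item If $X$ is covered by open sets $W$ for which $\Sh(W;\E)$ is compactly assembled, then $\Sh(X;\E)$ is compactly assembled.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Theorem~\ref{assembled}(1). For (1), the $n$-truncated sheaves are closed under limits and filtered colimits. For (2), the restriction functors preserve limits and colimits and are jointly conservative.
\end{proof}

\section{Reduction to skyscrapers}
\label{skyscrapers}

Lemma~\ref{via-L} quantifies over all filtered diagrams of sheaves. In this section we show that, for suitably truncated coefficients, a much smaller class of tests suffices.

\begin{definition}
A compactly generated $\infty$-category $\C$ is \emph{bounded} if it has a set of compact objects $c$ such that the functors $\Map(c,-)$ are jointly conservative and each takes values in $\Gpd_{\leq n}$ for some $n$, which may depend on $c$.
\end{definition}

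\begin{example}
\label{bounded}
$\Gpd_{\leq n}$ is bounded. So is $\Mod_{R,\leq 0}$, by means of the functors $M \mapsto \Omega^\infty(M[n])$ for $n \geq 0$, which are corepresented by the compact objects $\tau_{\leq 0}(R[-n])$.
\end{example}

The stalk functor at an ultrafilter $\nu$ has a right adjoint $\nu_* \colon \C \to \Fin(X;\C)$. The \emph{skyscraper} $\nu_* M$ has value $M$ on the open sets in $\nu$, and is terminal on the others. We also need the \emph{ultrapower} $M^\nu := \colim_{S \in \nu} M^S$, where $S$ ranges over all members of $\nu$. It is left exact in $M$ and comes with a diagonal $M \to M^\nu$.

\begin{lemma}
\label{skyscraper}
Let $\C$ be bounded and let $M \in \C$.
\begin{enumerate}
\item $L(\nu_* M)$ is the sheaf $U \mapsto \Gamma(\Lim(\nu,U);M)$.
\item $\nu_*(M^\nu)$ is a pointwise filtered colimit of sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The stated sheaf is terminal on the open sets not in $\nu$, so constant sections define a map to it from $\nu_* M$. On stalks this map is the identity of $M$ at the points of $\Lim(\nu)$, and a map between terminal objects elsewhere. As $\C$ is bounded, stalks detect equivalences of $\C$-valued sheaves.

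(2) For $S \in \nu$, consider the sheaf $U \mapsto M^{U \cap S}$, and take the pointwise colimit over $S$. If $U \notin \nu$, then $U \cap S$ is eventually empty and the colimit is terminal. If $U \in \nu$, then eventually $S \subseteq U$, and the projections $M^S \to M^{U \cap S}$ identify the colimit with $M^\nu$, naturally in $U$.
\end{proof}

We now resolve an arbitrary finitary presheaf by skyscrapers of the second kind. Define a left exact endofunctor of $\Fin(X;\C)$ by
\[TF := \prod_{\nu \in \UF X} \nu_*\big((F_\nu)^\nu\big).\]
The diagonals $F_\nu \to (F_\nu)^\nu$ transpose to a natural map $\eta \colon F \to TF$.

\begin{lemma}
\label{gap}
Let $m \geq -1$, and let $F \to G$ be an $m$-truncated map in $\Fin(X;\Gpd_{\leq n})$. Then the induced map $F \to G \times_{TG} TF$ is $(m-1)$-truncated.
\end{lemma}

\begin{proof}
First let $A$ be an $m$-truncated $\infty$-groupoid. The diagonal $A \to A^\nu$ is invertible if $m = -1$. Otherwise, it is a map of $m$-truncated $\infty$-groupoids that is injective on $\pi_m$ at every base point, since it induces the diagonal of $\pi_m$ into its ultrapower. In both cases it is $(m-1)$-truncated.

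Truncatedness of a map is the invertibility of an iterated diagonal, so we may check the statement on the stalk at an ultrafilter $\nu$. Projection onto the factor indexed by $\nu$ gives maps over $G_\nu$
\[F_\nu \xrightarrow{\ h\ } G_\nu \times_{(TG)_\nu} (TF)_\nu \xrightarrow{\ g\ } G_\nu \times_{(G_\nu)^\nu} (F_\nu)^\nu.\]
Over a point of $G_\nu$ at which $F_\nu$ has fibre $A$, the composite $gh$ is the diagonal $A \to A^\nu$. Hence $gh$ is $(m-1)$-truncated. By left exactness, the domain and codomain of $g$ are $m$-truncated over $G_\nu$, so $g$ is $m$-truncated. Finally, $h$ factors through its graph as a pullback of the diagonal of $g$ followed by a pullback of $gh$. Both are $(m-1)$-truncated.
\end{proof}

\begin{theorem}
\label{test}
The following are equivalent for a space $X$ and a bounded $\infty$-category $\C$.
\begin{enumerate}
\item $\Sh(X;\C)$ is compactly assembled.
\item $L \colon \Fin(X;\C) \to \Sh(X;\C)$ has a left adjoint.
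\item $L$ preserves products of skyscrapers.
\item $L$ preserves products of skyscrapers of the form $\nu_*(M^\nu)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $(2) \Rightarrow (3) \Rightarrow (4)$ are immediate, and $(1) \Rightarrow (4)$ follows from Lemmas~\ref{via-L} and~\ref{skyscraper}(2). Since $L$ has a fully faithful right adjoint, any left adjoint of $L$ is fully faithful, and is thus a colimit-preserving section of $L$. This gives $(2) \Rightarrow (1)$.

Assume (4). As $L$ is accessible and left exact, (2) will follow from the adjoint functor theorem once we show that $L$ preserves products. Call a family $(F_s)$ \emph{good} if $L\prod_s F_s \to \prod_s LF_s$ is invertible. Good families are closed under finite limits. Moreover, $(TF_s)$ is good for every family $(F_s)$. Indeed, write $TF_s = \prod_\nu E_{s,\nu}$ and consider
\[L\prod_{s,\nu} E_{s,\nu} \to \prod_s L\prod_\nu E_{s,\nu} \to \prod_{s,\nu} LE_{s,\nu}.\]
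The composite and the second map are invertible by (4), hence so is the first.

Define natural maps $p_k \colon F \to P_kF$ inductively. Let $P_0F$ be terminal, and put
\[P_{k+1}F := P_kF \times_{TP_kF} TF, \qquad p_{k+1} := (p_k,\eta),\]
where the pullback is that of $\eta$ and $Tp_k$. By induction on $k$, the family $(P_kF_s)$ is good for every family $(F_s)$.

Let $c$ be a compact object for which $\Map(c,-)$ takes values in $\Gpd_{\leq n}$. This functor commutes with limits, filtered colimits and $L$, hence also with $T$ and $P_k$. By Lemma~\ref{gap} and induction, $\Map(c,p_k)$ is $(n-k)$-truncated for $k \leq n+2$. In particular, $\Map(c,p_{n+2})$ is invertible. Thus $\Map(c,-)$ identifies the comparison map of $(F_s)$ with that of the good family $(P_{n+2}F_s)$. Such functors are jointly conservative, so $(F_s)$ is good.
\end{proof}

\section{Malleable spaces}
\label{malleable}

By Lemma~\ref{skyscraper}(1), the third condition of Theorem~\ref{test} involves only constant sheaves on limit sets. We now make it explicit.

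\begin{definition}
Let $M$ be an $\infty$-groupoid. A continuous map $Y' \to Y$ is \emph{$M$-trivial} if every section of the constant sheaf $M$ on $Y$ becomes constant on $Y'$. That is, the image of $\pi_0\Gamma(Y;M)$ in $\pi_0\Gamma(Y';M)$ is contained in the image of $\pi_0M$.
\end{definition}

When $M$ is a set, this says that locally constant functions $Y \to M$ become constant on $Y'$. When $M = K(G,k)$ with $k \geq 1$, it says that the map of sheaf cohomology $H^k(Y;G) \to H^k(Y';G)$ is trivial. For $k = 1$, the group $G$ need not be abelian.

\begin{definition}
Let $\M$ be a class of $\infty$-groupoids. A space $X$ is \emph{$\M$-malleable} if every open neighbourhood $U$ of every point $x$ contains an open neighbourhood $V$ of $x$ such that, for every ultrafilter $\nu \ni V$,
\begin{enumerate}
\item[(M1)] $\Lim(\nu,U)$ is nonempty;
\item[(M2)] the inclusion $\Lim(\nu,V) \to \Lim(\nu,U)$ is $M$-trivial for all $M \in \M$.
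\end{enumerate}
For $n \geq 0$, the space is \emph{$n$-malleable} if it is $\Gpd_{\leq n}$-malleable. For a coefficient ring $R$, it is \emph{$R$-malleable} if, for each $k \geq 0$, it is malleable for the class of all $K(A,k)$ with $A$ a $\pi_0R$-module.
\end{definition}

Both conditions are inherited by smaller neighbourhoods $V$. In the definition of $R$-malleability, $V$ may depend on $k$, but not on $\nu$ or $A$.

\begin{remark}
\label{way-below}
Condition (M1) holds for all $\nu \ni V$ exactly when $V$ is way below $U$, written $V \ll U$: every open cover of $U$ has a finite subfamily covering $V$. Malleability for the empty class is therefore core-compactness, which is exponentiability in the category of spaces \cite{DK}. Informally, (M1) says that an ultrafilter close to $x$ has a limit close to $x$, and (M2) says that this limit is essentially unique.
\end{remark}

\begin{lemma}
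\label{devissage}
Let $X$ be a space.
\begin{enumerate}
\item $X$ is $n$-malleable if and only if, for each $0 \leq k \leq n$, it is malleable for the class of all $K(G,k)$. Here $G$ is a set if $k = 0$, a group if $k = 1$, and an abelian group otherwise.
\item $X$ is $R$-malleable if and only if, for each $n \geq 0$, it is malleable for the class $\Omega^\infty\Mod_{R,\leq n}$.
\item If $X$ is $R$-malleable, then it is $0$-malleable.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $X$ is malleable for $\M'$ and for $\M''$. We claim that it is malleable for the class of all $M$ that admit a map to some $M'' \in \M''$ whose nonempty fibres lie in $\M'$. Given $x \in U$, choose $V_1 \subseteq U$ using $\M''$, and then $V_2 \subseteq V_1$ using $\M'$. Let $\nu \ni V_2$, and let $\sigma$ be a section of $M$ on $\Lim(\nu,U)$. On $\Lim(\nu,V_1)$, its image in $M''$ is constant at some point $m$. Since $\Gamma(\Lim(\nu,V_1);-)$ is left exact, $\sigma$ lifts there to a section of the fibre $M_m$. This fibre is nonempty because $\Lim(\nu,V_1)$ is. The lift, and with it $\sigma$, becomes constant on $\Lim(\nu,V_2)$.

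Statements (1) and (2) follow by applying the claim inductively to Postnikov towers. For (3), embed a given set in a free $\pi_0R$-module.
\end{proof}

\begin{proposition}
\label{translation}
Let $\M$ be a class of $n$-truncated $\infty$-groupoids that is closed under taking loop spaces at all base points, and has a member with at least two components. Then $X$ is $\M$-malleable if and only if $L$ preserves the product of every family of skyscrapers $(\nu_s)_*M_s$ with $M_s \in \M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{skyscraper}(1), the stalk at $x$ of the comparison map is the colimit $\kappa$, over open sets $U \ni x$, of the maps
\[\kappa_U \colon A(U) := \prod_{s \,:\, U \in \nu_s} M_s \longrightarrow \prod_{s \,:\, U \in \nu_s} \Gamma(\Lim(\nu_s,U);M_s) =: B(U)\]
given by constant sections. The sheaves involved are $n$-truncated, so the product is preserved exactly when $\kappa$ is invertible for all $x$.

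Suppose that $X$ is $\M$-malleable. Given $U \ni x$, choose $V$ as in the definition. For each $s$ with $V \in \nu_s$, choose a point of $\Lim(\nu_s,U)$ by (M1). Taking stalks at these points defines a map $B(U) \to A(V)$ whose composite with $\kappa_U$ is the restriction $A(U) \to A(V)$. Hence $\kappa$ is injective on components and on all homotopy groups. By (M2), every component of $B(U)$ restricts into the image of $\kappa_V$, so $\kappa$ is surjective on components. For $a = (m_s) \in A(U)$, the $j$-fold loop space of $B(U)$ at $\kappa_U(a)$ is the product of the $\Gamma(\Lim(\nu_s,U);\Omega^j(M_s,m_s))$. Condition (M2) for these loop spaces shows that $\kappa$ is surjective on $\pi_j$ at $a$. Thus $\kappa$ is invertible.

Conversely, suppose that $\kappa$ is always invertible, and fix $x \in U$. We may establish (M1) and (M2) separately. In each case we use a family indexed by the open sets $V$ with $x \in V \subseteq U$.

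If no $V$ satisfies (M1), choose $\nu_V \ni V$ with $\Lim(\nu_V,U)$ empty. Take every $M_V$ to be a fixed member of $\M$ with points $m$ and $m'$ in different components. Then $B(U)$ is terminal. By injectivity of $\kappa$, the constant families $(m)$ and $(m')$ lie in the same component of $A(W)$ for some $W \subseteq U$ containing $x$. This is absurd, because the factor indexed by $W$ occurs in $A(W)$.

If no $V$ satisfies (M2), choose $\nu_V \ni V$, $M_V \in \M$, and a section $\sigma_V$ of $M_V$ on $\Lim(\nu_V,U)$ that does not become constant on $\Lim(\nu_V,V)$. By surjectivity of $\kappa$, the family $(\sigma_V) \in B(U)$ restricts into the image of $\kappa_W$ for some $W \subseteq U$ containing $x$. The factor indexed by $W$ again gives a contradiction.
\end{proof}

We obtain a complete characterisation for truncated coefficients.

\begin{theorem}
\label{truncated}
Let $X$ be any topological space.
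\begin{enumerate}
\item For $n \geq 0$, $\Sh(X;\Gpd_{\leq n})$ is compactly assembled if and only if $X$ is $n$-malleable.
\item For a coefficient ring $R$, $\Sh(X;\Mod_{R,\leq 0})$ is compactly assembled if and only if $X$ is $R$-malleable.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) combines Theorem~\ref{test} and Proposition~\ref{translation}. For (2), preservation of a product of skyscrapers may be checked after applying each of the functors $\Omega^\infty(-[n])$ of Example~\ref{bounded}. By Proposition~\ref{translation}, condition (3) of Theorem~\ref{test} thus holds if and only if $X$ is malleable for each class $\Omega^\infty\Mod_{R,\leq n}$. Now apply Lemma~\ref{devissage}(2).
\end{proof}

By shifting, statement (2) holds equally for $\Mod_{R,\leq n}$. Since a topos is exponentiable exactly when it is a continuous (that is, compactly assembled) category \cite[Theorem 4.10]{JJ}, the $0$-malleable spaces are the metastably locally compact ones.

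\section{Dualisability and exponentiability}
\label{unbounded}

There are two ways to remove the truncation from Theorem~\ref{truncated}. We may bound the dimension of the space, or we may bound the cohomology of its limit sets.

\subsection{Finite-dimensional spaces}

A space $U$ has \emph{homotopy dimension $\leq d$} if every $d$-connective object of $\Sh(U)$ has a global section. In this case, global sections send $m$-connective maps to $(m-d)$-connective maps for $m \geq d$ \cite[Lemma 7.2.1.7]{HTT}. The same holds for sheaves of modules, as one sees by applying $\Omega^\infty$ to shifts.

\begin{definition}
A space $X$ is \emph{locally finite-dimensional} if $\Sh(X)$ is hypercomplete and each point has, for some $d$, a basis of open neighbourhoods of homotopy dimension $\leq d$.
\end{definition}

For instance, every open subset of a metrisable space of covering dimension $\leq d$ has homotopy dimension $\leq d$, and the $\infty$-topos of such a space is hypercomplete \cite[Theorem 7.2.3.6 and Corollary 7.2.1.12]{HTT}. Non-Hausdorff examples appear in Section~\ref{examples}.

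\begin{proposition}
\label{finite}
Let $X$ be locally finite-dimensional, and let $\E$ be $\Gpd$ or $\Mod_R$. If $\Sh(X;\E_{\leq n})$ is compactly assembled for all $n \geq 0$, then so is $\Sh(X;\E)$.
\end{proposition}

\begin{proof}
Let $F_s = \colim_i F_{s,i}$ be a family of filtered colimits of sheaves. By hypercompleteness, it suffices to show that \eqref{ab6} is invertible on the stalk at each point $x$. Let $U$ range over a basis of neighbourhoods of $x$ of homotopy dimension $\leq d$. The map on stalks is the top row of the following square.
\[
\begin{array}{ccc}
\displaystyle\colim_U \prod_s \colim_i F_{s,i}(U) & \longrightarrow & \displaystyle\colim_U \prod_s F_s(U) \\[2ex]
\downarrow && \downarrow \\[1ex]
\displaystyle\colim_U \prod_s \colim_i (\tau_{\leq n}F_{s,i})(U) & \longrightarrow & \displaystyle\colim_U \prod_s (\tau_{\leq n}F_s)(U)
\end{array}
\]
Truncation of sheaves commutes with filtered colimits, so the bottom row is invertible by assumption. For any sheaf $F$, the map $F \to \tau_{\leq n}F$ is $(n+1)$-connective, and so is $(n+1-d)$-connective on sections over $U$ once $n \geq d$. Products and filtered colimits in $\E$ preserve the connectivity of maps. Both vertical maps are therefore $(n+1-d)$-connective. As $n$ is arbitrary, the top row is bijective on components and on all homotopy groups.
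\end{proof}

\subsection{Small limit sets}

The next two conditions restrict only constant sheaves on limit sets. Every Hausdorff space satisfies them, whatever its dimension.

\begin{definition}
Let $X$ be a space.
\begin{enumerate}
\item For a discrete coefficient ring $R$, the space $X$ has \emph{$R$-bounded limit sets} if it is covered by open sets $W$, for each of which there is $d \geq 0$ such that $H^{d+1}(\Lim(\nu,U);A) = 0$ for all ultrafilters $\nu$, open sets $U \subseteq W$, and $R$-modules $A$.
\item $X$ has \emph{simple limit sets} if it is covered by open sets $W$ such that $H^1(\Lim(\nu,U);G)$ is trivial for all ultrafilters $\nu$, open sets $U \subseteq W$, and groups $G$.
\end{enumerate}
\end{definition}

Stalks need not detect equivalences in this setting, so we construct a section of $L$ directly.

\begin{proposition}
\label{small}
\leavevmode
\begin{enumerate}
\item If $R$ is discrete, and $X$ is $R$-malleable with $R$-bounded limit sets, then $\Sh(X;R)$ is compactly assembled.
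\item If $X$ is $0$-malleable with simple limit sets, then $\Sh(X)$ is compactly assembled.
\end{enumerate}
\end{proposition}

\begin{proof}
Malleability passes to open subspaces, so by Lemma~\ref{permanence}(2) we may assume that $W = X$. In case (1), let $\E := \Mod_R$. In case (2), let $\E := \Gpd$ and $d := 0$, and note that $X$ is $1$-malleable by Lemma~\ref{devissage}(1). Put $n := d+1$. By Theorems~\ref{truncated} and~\ref{test}, the functor $L \colon \Fin(X;\E_{\leq n}) \to \Sh(X;\E_{\leq n})$ has a fully faithful left adjoint $S$.

For $U$ open, let $1_U$ be the sheaf represented by $U$ in case (2), and the free sheaf of $R$-modules on it in case (1). It is $0$-truncated in both cases. Put $S_U := S(1_U)$, so that $LS_U \simeq 1_U$ naturally in $U$. By adjunction and Lemma~\ref{skyscraper}(1), for $M \in \E_{\leq n}$ we have
\[\pi_0\Map((S_U)_\nu, M) \cong \pi_0\Map(1_U, L\nu_*M) \cong \pi_0\Gamma(\Lim(\nu,U);M).\]
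In case (1), take $M = I[n]$ for an injective module $I$. We obtain $\operatorname{Hom}(\pi_n(S_U)_\nu, I) = 0$ for all such $I$, hence $\pi_n(S_U)_\nu = 0$. In case (2), take $M = K(G,1)$. All maps from the groupoid $(S_U)_\nu$ to $K(G,1)$ are then homotopic, for every $G$, so its fundamental groups are trivial. In both cases, the truncated sheaf $S_U$ on $\UF X$ has $d$-truncated stalks, and so is $d$-truncated.

The assignment $U \mapsto 1_U$ is a cosheaf: it sends $\emptyset$ to an initial object, binary unions to pushouts over the intersection, and directed unions to colimits. Since $S$ is a left adjoint, $U \mapsto S_U$ is a cosheaf in $\Fin(X;\E_{\leq n})$. We claim that it is also a cosheaf in $\Fin(X;\E)$. It suffices to see that the relevant colimits, when formed in $\Fin(X;\E)$, are already $n$-truncated. This is clear for the initial object and for filtered colimits. A pushout in $\E$ of $d$-truncated objects is $(d+1)$-truncated: in case (1) by the long exact sequence, and in case (2) because a homotopy pushout of sets is a graph. The same holds for sheaves on $\UF X$, since sheafification preserves truncatedness. This proves the claim.

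The cosheaf extends to a colimit-preserving functor $\Sh(X;\E) \to \Fin(X;\E)$, which in case (1) we take to be $R$-linear. Its composite with $L$ preserves colimits, is $R$-linear in case (1), and restricts on open sets to $U \mapsto 1_U$. The composite is therefore the identity, and $\Sh(X;\E)$ is a retract of $\Fin(X;\E)$.
\end{proof}

\subsection{The characterisation}

We can now prove the main theorem.

\begin{theorem}
\label{main}
Let $X$ be a topological space and let $R$ be a coefficient ring.
\begin{enumerate}
\item If $\Sh(X;R)$ is dualisable, then $X$ is $R$-malleable. The converse holds if $X$ is locally finite-dimensional, or if $X$ has simple limit sets, or if $R$ is discrete and $X$ has $R$-bounded limit sets.
\item If $\Sh(X)$ is exponentiable, then $X$ is $n$-malleable for all $n$. The converse holds if $X$ is locally finite-dimensional, or if $X$ has simple limit sets.
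\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{assembled}, both statements concern the property of being compactly assembled. Necessity follows from Lemma~\ref{permanence}(1) and Theorem~\ref{truncated}. Sufficiency for locally finite-dimensional spaces follows from Theorem~\ref{truncated} and Proposition~\ref{finite}. The case of $R$-bounded limit sets is Proposition~\ref{small}(1). Finally, suppose that $X$ has simple limit sets. Either malleability hypothesis implies that $X$ is $0$-malleable, by Lemma~\ref{devissage}(3). So $\Sh(X)$ is a retract of a compactly generated $\infty$-category by Proposition~\ref{small}(2), and hence so is $\Sh(X) \otimes \Mod_R$.
\end{proof}

The known sufficient condition is a special case.

\begin{example}
\label{stably}
Let $X$ be stably locally compact. Thus every open set is the union of those way below it, and $V \ll U$ and $V' \ll U'$ imply $V \cap V' \ll U \cap U'$. Suppose that $\Lim(\nu)$ meets both $U$ and $U'$. Then $\nu$ contains open sets $V \ll U$ and $V' \ll U'$, hence contains $V \cap V'$, so $\Lim(\nu)$ meets $U \cap U'$ by Remark~\ref{way-below}. Every nonempty $\Lim(\nu,U)$ is therefore irreducible. Locally constant functions and locally constant sheaves on an irreducible space are constant. So $X$ is $0$-malleable with simple limit sets, and $\Sh(X)$ is exponentiable by Proposition~\ref{small}(2).
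\end{example}

\begin{corollary}
\label{hurewicz}
Let $X$ be locally finite-dimensional.
\begin{enumerate}
\item $\Sh(X;\Sp)$ is dualisable if and only if $\Sh(X;\Z)$ is.
\item $\Sh(X)$ is exponentiable if and only if $\Sh(X;\Sp)$ is dualisable and $X$ is $1$-malleable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), $R$-malleability depends only on $\pi_0R$. For (2), use Lemma~\ref{devissage}(1).
\end{proof}

The necessary condition also has consequences with no assumption on dimension.

\begin{corollary}
If $\Sh(X;R)$ is dualisable for some coefficient ring $R$, then $X$ is metastably locally compact. If every limit set of $X$ is discrete, then $\Sh(X;R)$ is dualisable if and only if $X$ is covered by locally compact Hausdorff open sets.
\end{corollary}

\begin{proof}
Dualisability implies $0$-malleability, which gives the first statement. Suppose further that the limit sets are discrete. The identity of $\Lim(\nu,U)$ is then a locally constant function, so (M2) forces $\Lim(\nu,V)$ to have at most one point. Hence $V$ is Hausdorff. It is core-compact by Remark~\ref{way-below}, and so is locally compact. The converse follows from Example~\ref{stably} and Lemma~\ref{permanence}(2).
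\end{proof}

In particular, the locally compact space of \cite[Example 5.5]{JJ}, whose topos is not exponentiable, does not have dualisable sheaves over any coefficient ring.

\section{Separating the conditions}
\label{examples}

\subsection{Blowing up a point}

We first give a construction that realises a prescribed limit set.

\begin{definition}
Let $Y$ and $Z$ be nonempty locally compact metrisable spaces of finite covering dimension, and let $z \in Z$ be a non-isolated point. Write $A^\times := A \setminus \{z\}$ for $A \subseteq Z$. The space $Z[Y]$ has underlying set $Z^\times \sqcup Y$. Its open sets are the open subsets of $Z^\times$, together with the sets $A^\times \cup O$, where $A$ is an open neighbourhood of $z$ and $O$ is a nonempty open subset of $Y$.
\end{definition}

\begin{lemma}
\label{blow-up-dimension}
$Z[Y]$ is locally finite-dimensional.
\end{lemma}

\begin{proof}
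The inclusion $j$ of $Z^\times$ is open, and the inclusion $i$ of $Y$ is its closed complement. They determine a recollement \cite[\S7.3.2]{HTT}, \cite[\S A.8]{HA}. That is, $i^*$ and $j^*$ are jointly conservative, and for every sheaf $F$ we have
\[F \simeq i_*i^*F \times_{i_*i^*j_*j^*F} j_*j^*F.\]
Stalks detect equivalences on $Y$ and on $Z^\times$, hence on $Z[Y]$. So $\Sh(Z[Y])$ is hypercomplete.

Let $e$ bound the dimensions of $Y$ and $Z$, and let $F$ be a $(2e+1)$-connective sheaf on an open set $U \subseteq Z[Y]$. We use the same decomposition on $U$. The sections of $i_*i^*F$ and of $j_*j^*F$ over any open subset of $U$ are $(e+1)$-connective. In particular, $j_*j^*F$ is an $(e+1)$-connective sheaf, so the sections of $i^*j_*j^*F$ over $U \cap Y$ are $1$-connective. Thus $F(U)$ is a pullback of nonempty $\infty$-groupoids over a connected one, and is nonempty. Hence $U$ has homotopy dimension $\leq 2e+1$.
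\end{proof}

Call $Y$ \emph{locally $\M$-trivial} if every open neighbourhood $O$ of every point contains an open neighbourhood $O'$ such that $O' \to O$ is $M$-trivial for all $M \in \M$.

\begin{lemma}
\label{blow-up}
$Z[Y]$ is $\M$-malleable if and only if $Y$ is locally $\M$-trivial.
\end{lemma}

\begin{proof}
Call an ultrafilter \emph{special} if it contains $Z^\times$ and converges to $z$ in $Z$. Special ultrafilters exist because $z$ is not isolated. They contain every open set that meets $Y$, and have limit set $Y$. Every other ultrafilter has at most one limit.

If $Z[Y]$ is $\M$-malleable, apply (M2) to the open set $Z^\times \cup O$ and a special ultrafilter. This shows that $Y$ is locally $\M$-trivial.

Conversely, let $U = A^\times \cup O$ be a neighbourhood of $y \in Y$. Choose open neighbourhoods $A'$ of $z$ and $O'$ of $y$ with compact closures in $A$ and $O$, such that $O' \to O$ is $M$-trivial for all $M \in \M$. Put $V := (A')^\times \cup O'$, and let $\nu \ni V$. If $\nu$ is special, the inclusion in (M2) is $O' \to O$. Otherwise $\Lim(\nu,U)$ is a single point, by compactness. Both conditions hold in either case. At a point of $Z^\times$, any neighbourhood with compact closure in $U \cap Z^\times$ will do, for the same reason.
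\end{proof}

\begin{example}
\label{heisenberg}
The unitary dual of the three-dimensional real Heisenberg group is its space of coadjoint orbits. This is the quotient of $\mathbb R \times \mathbb R^2$ that collapses each plane $\{\lambda\} \times \mathbb R^2$ with $\lambda \neq 0$ to a point, which is $\mathbb R[\mathbb R^2]$ with $z = 0$. Discs are connected and have trivial cohomology, so this space is $n$-malleable for all $n$ by Lemmas~\ref{blow-up} and~\ref{devissage}(1). By Theorem~\ref{main}, its $\infty$-topos is exponentiable and its sheaves of spectra form a dualisable $\infty$-category. No open set meeting $\mathbb R^2$ is stably locally compact, since it has a nonempty limit set that is not irreducible.
\end{example}

Let $K_1, K_2, \ldots$ be pointed connected finite simplicial complexes of bounded dimension. Their \emph{shrinking wedge} is the subspace of $\prod_j K_j$ in which at most one coordinate differs from the base point. It is compact, metrisable, finite-dimensional and locally connected. In particular, it is locally trivial for the class of sets.

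\begin{lemma}
\label{wedge}
Let $k \geq 1$, and let $\mathcal G$ be a class of groups, abelian if $k > 1$. The shrinking wedge $Y$ is locally trivial for $\{K(G,k) \mid G \in \mathcal G\}$ if and only if there is $r$ such that $H^k(K_j;G)$ is trivial for all $j \geq r$ and $G \in \mathcal G$.
\end{lemma}

\begin{proof}
Each $K_j$ is a retract of $Y$, and each neighbourhood of the base point contains all but finitely many $K_j$. Taking $O = Y$ proves necessity.

For sufficiency, note that $Y$ is locally a polyhedron away from the base point. The base point has a basis of compact neighbourhoods $N$, each obtained by replacing $K_1, \ldots, K_t$, for some $t \geq r$, by contractible polyhedral neighbourhoods of their base points. Such an $N$ is the inverse limit of its finite subwedges, on which $H^k(-;G)$ is trivial. By continuity of \v Cech cohomology on compact Hausdorff spaces, $H^k(N;G)$ is trivial. Given $O$, choose $N \subseteq O$ and let $O'$ be its interior.
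\end{proof}

\begin{theorem}
\label{separation}
Each of the following is satisfied by some compact, second countable, locally finite-dimensional $T_1$ space $X$.
\begin{enumerate}
\item $\Sh(X;\Sp)$ is dualisable, but $\Sh(X)$ is not exponentiable.
\item For a given sequence of primes $p_1, p_2, \ldots$, the $\infty$-category $\Sh(X;R)$ is dualisable exactly when $p_j$ is invertible in $\pi_0R$ for all but finitely many $j$. If the primes are distinct, this holds for every field, and fails for $\Z$ and for the sphere spectrum.
\item For a given $n \geq 0$, $\Sh(X;\Gpd_{\leq n})$ is compactly assembled, but $\Sh(X;\Gpd_{\leq n+1})$ is not.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $X := Z[Y]$, where $Z = \N \cup \{\infty\}$ is a convergent sequence, $z = \infty$, and $Y$ is a shrinking wedge. This space is compact, second countable and $T_1$ by inspection, and locally finite-dimensional by Lemma~\ref{blow-up-dimension}. By Theorems~\ref{truncated} and~\ref{main} and Lemmas~\ref{devissage}, \ref{blow-up} and~\ref{wedge}, it remains to choose the complexes $K_j$.

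(1) Let every $K_j$ triangulate the presentation complex of the binary icosahedral group $\langle a, b \mid a^5 = b^3 = (ab)^2 \rangle$. The cellular boundary matrix has rows $(5,-3)$ and $(3,-2)$, so has determinant $-1$, and the complex is acyclic. Hence $X$ is $\Z$-malleable. The universal cover is a nontrivial torsor, so $X$ is not $1$-malleable.

(2) Let $K_j$ be a circle with a disc attached by a map of degree $p_j$. Its reduced cohomology with coefficients in $A$ consists of the kernel and cokernel of multiplication by $p_j$ on $A$. These vanish for all $\pi_0R$-modules $A$ exactly when $p_j$ is invertible in $\pi_0R$.

(3) Let every $K_j$ be the sphere $S^{n+1}$.
\end{proof}

\subsection{An infinite-dimensional obstruction}

We finish by showing that the converse statements in Theorem~\ref{main} need some hypothesis. The proof uses a non-hypercomplete subspace of a well-known kind; compare \cite[Appendix A]{DHI}.

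\begin{theorem}
\label{alexandrov}
Order $X = \N \times \N$ by $(n,i) < (m,j)$ whenever $n < m$, and take the upward closed sets as open sets. Then $X$ is malleable for the class of all $\infty$-groupoids, but $\Sh(X;R)$ is not dualisable for any coefficient ring $R$. In particular, $\Sh(X)$ is not exponentiable.
\end{theorem}

\begin{proof}
For malleability, let $V$ be the smallest neighbourhood of $x$, and let $\nu \ni V$. Then $x \in \Lim(\nu,V)$, and the only neighbourhood of $x$ in $\Lim(\nu,V)$ is the whole space. Hence $\Gamma(\Lim(\nu,V);M) \simeq M$ for all $M$, and both conditions hold.

Put $W_n := \{(m,j) \mid m \geq n\}$ and $U_{n,A} := (\{n\} \times A) \cup W_{n+1}$ for $A \subseteq \N$. Call a finitary presheaf $F$ of $R$-modules \emph{thin} if it vanishes on $U_{n,\{0\}}$ and $U_{n,\{1\}}$ for all $n$. For thin $F$, restriction gives natural maps
\[r_n \colon F(W_n) \to F(U_{n,\{0,1\}}) \simeq 0 \times_{F(W_{n+1})} 0 = \Omega F(W_{n+1}).\]
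Each $r_n$ has a section. Indeed, $F(W_n) \simeq 0 \times_{F(W_{n+1})} F(U_{n,\N \setminus \{0\}})$, and $r_n$ is induced by the map $F(U_{n,\N \setminus \{0\}}) \to F(U_{n,\{1\}}) = 0$, which has a section over $F(W_{n+1})$. Let $c(F) := \colim_n \Omega^nF(W_n)$, formed along the maps $r_n$.

We claim that, if $F$ is thin and $LF = 0$, then $F(W_0) \to c(F)$ is null. Let $e$ be the inclusion of the subspace $X' := \N \times \{0,1\}$. Its nonempty open sets are $W_n' := W_n \cap X'$ and $U'_{n,i} := U_{n,\{i\}} \cap X'$ for $i = 0,1$. A presheaf $E$ on $X'$ that vanishes on $\emptyset$ and on all $U'_{n,i}$ amounts to a sequence of modules $E_n = E(W_n')$ with maps $E_n \to \Omega E_{n+1}$. As $X'$ is Noetherian, $E$ is a sheaf exactly when these maps are invertible. Every such $E$ therefore maps to a sheaf $E^\infty$ with $E^\infty_n = \colim_k \Omega^kE_{n+k}$.

Now define $E(O)$ to be the value of $F$ on the smallest open subset of $X$ containing $O$. Then $E_n = F(U_{n,\{0,1\}})$, and the maps $F(W_n) \to E_n \simeq \Omega F(W_{n+1})$ interleave the two sequences, so that $E^\infty_0 \simeq c(F)$. Restriction gives a map of presheaves $F \to e_*E \to e_*E^\infty$, whose value on $W_0$ is $F(W_0) \to c(F)$. Its codomain is a sheaf, so it factors through $LF$. This proves the claim.

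For $U$ open, let $R_U$ be the extension by zero of the constant sheaf $R$ on $U$. For $m \geq 0$ and $k \geq 2$, let $G_{m,k}$ be the cofibre of $R_{U_{m,\{0,\ldots,k-1\}}} \to R_{W_m}$. Its stalks vanish outside $\{(m,i) \mid i \geq k\}$, so it is thin. On $W_m$, it is the direct image of the constant sheaf on this closed discrete subspace, so $G_{m,k}(W_m) \simeq \prod_{i \geq k} R$. Let $P_m$ be the pointwise colimit over $k$ of the sheaves $G_{m,k}[m]$. The sets $U_{m,\{0,\ldots,k-1\}}$ exhaust $W_m$, so $LP_m = 0$.

Suppose that $\Sh(X;R)$ is dualisable. By Lemma~\ref{via-L}, the thin presheaf $P := \prod_m P_m$ satisfies $LP = 0$. Since the maps $r_n$ have sections, we may choose $\xi_m \in \pi_0P_m(W_0)$ whose image in
\[\pi_0\Omega^mP_m(W_m) \cong \colim_k \prod_{i \geq k} \pi_0R\]
is the nonzero class of $(1,1,\ldots)$. For every $n$, the image of $\xi := (\xi_m)_m$ in $\pi_0\Omega^nP(W_n)$ is nonzero in the factor indexed by $m = n$. Hence $\xi$ has nonzero image in $\pi_0c(P)$, contradicting the claim.
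\end{proof}

By Theorem~\ref{truncated}, every truncation of $\Sh(X)$ is compactly assembled for this space. A characterisation of dualisability for all spaces must therefore supplement malleability with a condition that excludes this example, although the truncated sheaves on it present no obstruction.

\end{document}
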